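\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\m}[1]{{\bm#1}}
\newcommand{\w}[1]{\widetilde{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\F}{{\cal F}}

\begin{document}

\title{Minimal entropy production of Ornstein-Uhlenbeck processes\\
at fixed fluctuation-dissipation ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The irreversibility of a multivariate Ornstein-Uhlenbeck process can be measured by its entropy production rate, or by the eigenvalues of its fluctuation-dissipation ratio matrix. Godr\`eche and Luck found an identity linking these quantities for two degrees of freedom. We obtain the complete relation for any number $N$ of degrees of freedom. Once the spectral gap and the fluctuation-dissipation spectrum of an irreversible process are prescribed, the possible entropy production rates fill a half-line, whose endpoint is given in closed form. This minimum is reached by a triangular Toeplitz friction matrix. Its optimality follows from a maximum principle for the roots of a Hermitian matrix pencil. Three consequences are derived: the least dissipation compatible with a given asymmetry index, for every $N$; the optimal size-independent bound on the determinant of the fluctuation-dissipation ratio matrix; and the least entropy production per degree of freedom in the thermodynamic limit.
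\end{abstract}

\section{Introduction}

A nonequilibrium stationary state produces entropy, and it violates the fluctuation-dissipation theorem. How much of the first effect is needed to sustain a given amount of the second is a long-standing question. For Langevin dynamics, the violation is bounded in terms of the entropy production~\cite{CDK}, and its frequency integral gives the dissipated power~\cite{HS}.

The question takes a sharp form for multivariate Ornstein-Uhlenbeck processes. Godr\`eche and Luck~\cite{GL} expressed the entropy production rate $\Phi$ and the fluctuation-dissipation ratio (FDR) matrix $\m X$ through a single Hermitian matrix $\m H$, built from the antisymmetric part of the Onsager matrix (see also~\cite{W}). For $N=2$ degrees of freedom they could eliminate $\m H$, and relate $\Phi$ directly to the spectrum of $\m X$ and to the relaxation rates. For larger $N$, their formula for $\Phi$ also involves the eigenvectors of $\m H$ and the stationary covariance.

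Later work has decomposed $\Phi$ over modes~\cite{SIO} and stressed the role of non-orthogonal eigenvectors~\cite{FGNT}. The closest result is due to Nagayama, Kolchinsky and Ito~\cite{NKI}. In terms of the eigenvalues $\w B_k$ of the friction matrix, they show that $\Phi\ge\sum_k(\Im\w B_k)^2/\Re\w B_k$, with equality exactly when the dynamics is normal. They also bound the excess from below by comparing the $\w B_k$ with the rates of a reversible reference process. These inequalities do not involve $\m X$. In the normal case they give $\Phi\ge\gamma\tr\m H^2$, where $\gamma$ is the spectral gap. In general, the formula of~\cite{GL} only gives this inequality with $\gamma$ replaced by the gap of the reference process, which can be arbitrarily smaller~\cite{HHS,LNP}.

In this work we determine, for every $N$, all the possible joint values of $\Phi$, of $\gamma$ and of the spectrum of $\m X$. The answer is a single inequality, with an explicit right-hand side which is attained. It shows in particular that $\Phi\ge\gamma\tr\m H^2$ fails as soon as $N=3$. To our knowledge the optimal relation was not known for any $N\ge3$.

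Section~\ref{general} contains the statement of the result (section~\ref{main}), its form for small systems (section~\ref{few}), and two preliminary reductions (sections~\ref{repar} and~\ref{reduction}). The optimal process is built in section~\ref{optimal}. The lower bound is proved in section~\ref{lower}. Section~\ref{conseq} deals with the asymmetry index, the determinant of $\m X$ and the thermodynamic limit. Section~\ref{discussion} is a short discussion. Two computations are deferred to appendices~\ref{aflow} and~\ref{aroots}.

\section{General framework}
\label{general}

\subsection{The model}

We follow the notation of~\cite{GL}. The process obeys
\begin{equation}
\frac{\dd\m x}{\dd t}=-\m B\m x+\m\eta,\qquad
\langle\m\eta(t)\m\eta^T(t')\rangle=2\m D\,\delta(t-t'),
\end{equation}
where $\m B$ and $\m D$ are real $N\times N$ matrices, $\m D$ is positive definite, and the gap $\gamma=\min_k\Re\w B_k$ is positive. The stationary covariance matrix $\m S$ solves $\m B\m S+\m S\m B^T=2\m D$. An antisymmetric matrix $\m Q$ and a Hermitian matrix $\m H$ are defined by
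\begin{equation}
\m B\m S=\m D+\m Q,\qquad\m Q=\ii\,\m D^{1/2}\m H\m D^{1/2}.
\end{equation}
The FDR matrix relates the stationary response and correlation matrices by $\m R(t)\m D=-\m C'(t)\m X$. It is shown in~\cite{GL} that
\begin{equation}
\Phi=\tr(\m S^{-1}\m Q^T\m D^{-1}\m Q),\qquad\m X^{-1}=\m 1+\m D^{-1}\m Q.
\end{equation}

We parametrise the eigenvalues of $\m H$ and $\m X$ by angles:
\begin{equation}
\w H_j=\tan\alpha_j,\qquad\w X_j=\e^{-\ii\alpha_j}\cos\alpha_j,
\end{equation}
with
\begin{equation}
\frac\pi2>\alpha_1\ge\alpha_2\ge\dots\ge\alpha_N,\qquad\alpha_{N+1-j}=-\alpha_j.
\label{order}
\end{equation}
The asymmetry index is $\w H_{\max}=\tan\alpha_1$, and the typical FDR is $X_{\rm typ}=N^{-1}\sum_j\cos^2\alpha_j$. The process is reversible, and $\Phi=0$, if and only if all angles vanish.

\subsection{Main result}
\label{main}

For angles obeying~\eqref{order}, define
\begin{equation}
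\Omega=\sum_{j=1}^N\sin\alpha_j\tan\alpha_j\prod_{l\ne j}
\frac{\sin\dfrac{\pi(l-j)}{N}}{\sin\dfrac{\pi(l-j)+\alpha_l-\alpha_j}{N}}.
\label{omega}
\end{equation}

{\it Let $N\ge2$ and $\gamma>0$, and let the angles~\eqref{order} not all vanish. There exists an $N$-dimensional Ornstein-Uhlenbeck process with these angles, with gap $\gamma$ and with entropy production rate $\Phi$ if and only if}
\begin{equation}
\Phi\ge\gamma\,\Omega.
\label{result}
\end{equation}

No assumption is made on $\m B$ besides its gap. Its spectrum may be complex, and it need not be diagonalisable.

\subsection{The first few values of $N$}
\label{few}

\subsubsection*{$N=2$.}
We have $\Omega=2\tan^2\alpha_1$. This agrees with the identity $\Phi=\w H_{\max}^2\tr\m B$ of~\cite{GL}, since $\tr\m B\ge2\gamma$.

\subsubsection*{$N=3$.}
The angles are $\alpha_1$, $0$ and $-\alpha_1$, and
\begin{equation}
\Omega=\frac{3\sin\alpha_1\tan\alpha_1}{2\sin\theta_1\cos(\theta_1/2)},\qquad
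\theta_1=\frac{\pi+2\alpha_1}{3}.
\end{equation}
This expression starts as $2\w H_{\max}^2$, but it only grows as $2\sqrt3\,\w H_{\max}$. A third variable thus lowers the least cost of a strong violation from quadratic to linear.

\subsubsection*{$N=4$.}
There are two independent angles. Near equilibrium,
\begin{equation}
\Omega=2(\alpha_1^2+\alpha_2^2)-\tfrac12(\alpha_1+\alpha_2)^2(\alpha_1-\alpha_2)+\cdots
\end{equation}
The cubic term is the gain over two uncoupled pairs of variables.

\subsection{Choice of coordinates}
\label{repar}

The quantities $\Phi$, $\gamma$ and $\alpha_j$ are invariant under linear changes of coordinates~\cite{GL}. We choose coordinates such that $\m S=\m 1$, and the unit of time such that $\gamma=1$. Then $\m B=\m D+\m Q$. Conversely, any real matrix $\m B$ with positive definite symmetric part defines a process with $\m S=\m 1$.

Introduce the time-integrated correlation matrix and its symmetric part,
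\begin{equation}
\m K=\m B^{-1},\qquad\m\Theta=\tfrac12(\m K+\m K^T)=\m K\m D\m K^T.
\end{equation}
We have $\m\Theta^{-1}=\m B^T\m D^{-1}\m B=\m D+\m\Pi$, with $\m\Pi=\m Q^T\m D^{-1}\m Q\ge0$. Hence
\begin{equation}
\Phi=\tr\m\Pi=\tr\m\Theta^{-1}-\tr\m B.
\label{phitheta}
\end{equation}

The identity $\m K=\m K\m D^{1/2}(\m 1-\ii\m H)\m D^{1/2}\m K^T$ and the symmetry of the angles show that there is an invertible complex matrix $\m Y$ such that
\begin{equation}
\m Y^\dagger\m K\m Y=\diag(\e^{\ii\alpha_j}).
\label{cong}
\end{equation}
Such angles are classical in matrix theory (see~\cite{HoSt}). We set $\m\Gamma=\m Y^\dagger\m Y$ and call $a_j=\Gamma_{jj}>0$ the weights. For complex $w$,~\eqref{cong} gives
\begin{align}
\det(\m K+w\m K^T)&=\det\m K\prod_j(1+w\,\e^{-2\ii\alpha_j}),\label{detw}\\
\tr(\m K+w\m K^T)^{-1}&=\sum_j\frac{a_j}{\e^{\ii\alpha_j}+w\,\e^{-\ii\alpha_j}}.\label{trw}
\end{align}
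Taking $w=1$ and $w=0$ in~\eqref{trw}, we get
\begin{equation}
\Phi=\sum_j\frac{a_j}{\cos\alpha_j}-\tr\m B=\sum_ja_j\sin\alpha_j\tan\alpha_j.
\label{phia}
\end{equation}

\subsection{Reduction to a single relaxation rate}
\label{reduction}

For a real invertible matrix $\m Z$, replace $\m B$ by $\m Z\m B\m Z^T$, keeping $\m S=\m 1$. The matrices $\m D$, $\m Q$ and $\m\Pi$ transform in the same way. The angles are unchanged, but the spectrum of $\m B$ is not. We use this freedom to bring all the eigenvalues of $\m B$ to 1, without increasing $\Phi$.

An orthogonal change of coordinates puts $\m B$ in real Schur form. It is then block triangular, with diagonal blocks $\m B_b$ of size one for real eigenvalues and of size two for conjugate pairs. Take $\m Z$ block diagonal and set $\m G_b=\m Z_b^T\m Z_b$. The new eigenvalues are those of the matrices $\m B_b\m G_b$. The new entropy production rate is $\sum_b\tr(\m G_b\m\Pi_b)$, where the $\m\Pi_b\ge0$ are the diagonal blocks of $\m\Pi$.

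For a real eigenvalue $\lambda\ge1$, choose $\m G_b=1/\lambda$. For a pair $\lambda,\bar\lambda$, consider the symmetric $2\times2$ matrices $\m G$ such that
\begin{equation}
\tr(\m B_b\m G)=2,\qquad\det(\m B_b\m G)\ge1.
\end{equation}
As the symmetric part of $\m B_b$ is positive definite, these matrices are positive definite and fill an ellipse. This ellipse contains $\m 1/\Re\lambda$. The linear function $\tr(\m G\m\Pi_b)$ reaches its minimum at a boundary point $\m G_b$. There $\m B_b\m G_b$ has the double eigenvalue 1, and $\tr(\m G_b\m\Pi_b)\le\tr\m\Pi_b/\Re\lambda\le\tr\m\Pi_b$.

After one more orthogonal change of coordinates, it is therefore enough to prove $\Phi\ge\Omega$ when $\m K$ is lower triangular with unit diagonal. In that case $\tr\m B=N$ and $|\det\m Y|=1$.

We may also assume that the angles are distinct. Indeed, the discriminant of~\eqref{detw} is a polynomial in the entries of $\m K$. It is not identically zero, because section~\ref{optimal} realises any set of angles. The matrices with distinct angles are thus dense, and both $\Phi$ and $\Omega$ are continuous.

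\section{The optimal process}
\label{optimal}

\subsection{Construction}

Given angles obeying~\eqref{order}, set
\begin{equation}
\theta_j=\frac{(2j-1)\pi+2\alpha_j}{N},\qquad q_m=\frac{2\pi m}{N},
\end{equation}
so that $q_{j-1}<\theta_j<q_j$ and $\theta_{N+1-j}=2\pi-\theta_j$. The polynomial
\begin{equation}
P(\zeta)=\prod_{j=1}^N(1-\zeta\,\e^{-\ii\theta_j})=\sum_{n=0}^Np_n\zeta^n
\end{equation}
has real coefficients, with $p_n=p_{N-n}$ and $p_0=1$. On the unit circle,
\begin{equation}
P(\e^{\ii\theta})=\e^{\ii N\theta/2}M(\theta),\qquad
M(\theta)=\prod_j2\sin\frac{\theta_j-\theta}{2}.
\label{mdef}
\end{equation}
The optimal process, marked by a star, is defined by the triangular Toeplitz matrix
\begin{equation}
K^\star_{mn}=p_{m-n}\quad(m\ge n),\qquad K^\star_{mn}=0\quad(m<n).
\label{kstar}
\end{equation}

Let $\m C_w$ be the matrix with ones just below the diagonal, $w$ in the upper right corner, and zeros elsewhere. Its eigenvalues are the $N$th roots of $w$. The symmetry $p_n=p_{N-n}$ gives the key identity
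\begin{equation}
\m K^\star+w\m K^{\star T}=P(\m C_w).
\label{key}
\end{equation}
For $w=1$, it shows that $\m\Theta^\star$ is circulant, with eigenvalues
\begin{equation}
\tau_m=\tfrac12P(\e^{\ii q_m})=\tfrac12(-1)^mM(q_m)\qquad(m=0,\dots,N-1).
\end{equation}
These are positive, since exactly $m$ factors of $M(q_m)$ are negative. So $\m B^\star=(\m K^\star)^{-1}$ defines a process, and its gap is 1. For general $w$,~\eqref{key} yields
\begin{equation}
\det(\m K^\star+w\m K^{\star T})=\prod_j(1-w\,\e^{-\ii N\theta_j})=\prod_j(1+w\,\e^{-2\ii\alpha_j}).
\end{equation}
Comparing with~\eqref{detw}, we see that this process has the prescribed angles.

\subsection{Entropy production rate}

By~\eqref{key}, the left-hand side of~\eqref{trw} is the sum of $1/P(\zeta)$ over $\zeta^N=w$. For distinct angles, comparing the moduli of the residues at $w=-\e^{2\ii\alpha_j}$ gives
\begin{equation}
a_j^\star=\frac{N}{|M'(\theta_j)|}.
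\label{astar}
\end{equation}
Since $\prod_{n=1}^{N-1}2\sin(\pi n/N)=N$, this weight is the product appearing in~\eqref{omega}. Equation~\eqref{phia} then gives $\Phi^\star=\Omega$, and this extends to all angles by continuity. Together with~\eqref{phitheta}, we obtain a second expression:
\begin{equation}
\Omega=\sum_m\frac1{\tau_m}-N,\qquad\sum_m\tau_m=N.
\label{omegatau}
\end{equation}

Every larger rate is also reached. As the process is irreversible, $\Pi^\star_{nn}>0$ for some $n$. Multiply the $n$th row and the $n$th column of $\m B^\star$ by $s\ge1$. The angles are unchanged, the eigenvalues are 1 and $s^2$, and $\Phi=\Omega+(s^2-1)\Pi^\star_{nn}$. This proves the `if' part of~\eqref{result}.

\section{The lower bound}
\label{lower}

Throughout this section, $\m K$ is lower triangular with unit diagonal, its angles are distinct, and $\m K^\star$ is the matrix~\eqref{kstar} with the same angles. We shall compare their weights by means of an auxiliary function on a sector of the plane.

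The method combines several known ideas, although none of the following works is used as an input. Integrating a potential along rays in order to apply a maximum principle goes back to Baernstein's star function~\cite{Ba}. The function $\Re\Lambda$ below is a Ronkin-type function. Its link with the complex Burgers equation, and the extremal role of rational curves, appear in the work of Kenyon and Okounkov~\cite{KO1,KO2}. The imaginary parts of the roots of a Hermitian pencil provide the densities of Hein\"avaara's tracial joint spectral measures~\cite{He}.

\subsection{A Hermitian pencil}
\label{pencil}

For $|\alpha|<\pi/2$, write $\e^{-\ii\alpha}\m K=\m E+\ii\m J$ with $\m E$ and $\m J$ Hermitian. With $\delta_j=\alpha_j-\alpha$, equation~\eqref{cong} gives
\begin{equation}
f(t)\equiv\det(\m E+t\m J-r\m 1)=\det\bigl(\diag(\cos\delta_j+t\sin\delta_j)-r\m\Gamma\bigr).
\label{fdef}
\end{equation}
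We call $\alpha$ regular if it differs from all the $\alpha_j$. Then $\det\m J=\prod_j\sin\delta_j\ne0$, and $f$ has $N$ roots $t_j$. The number $n_-$ of negative eigenvalues of $\m J$ is the number of angles smaller than $\alpha$.

For $\Im r>0$, no root is real. Let $\epsilon_j=\pm1$ be the sign of $\Im t_j$. Using principal logarithms, define
\begin{equation}
\Lambda=\ln|\det\m J|+\sum_j\ln(t_j+\ii\epsilon_j),\quad
\Psi=-\ii\sum_j\epsilon_j\ln(t_j+\ii\epsilon_j),\quad
T=-\ii\sum_j\epsilon_jt_j.
\label{lpt}
\end{equation}
These are symmetric functions of two separated groups of roots. They are therefore analytic in $r$ and in regular $\alpha$. They extend continuously to real $r$: near a real point, the number of roots with $\epsilon_j=1$ in each cluster of roots stays constant as long as $\Im r>0$. For large $|r|$, the ratios $r/t_j$ tend to the eigenvalues of $\m J$, so that
\begin{equation}
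\Lambda=N\ln r-\ii\pi n_-+o(1),
\label{linf}
\end{equation}
and $\Re\Psi\to\pi n_-$ as $r\to+\infty$.

Now take $r$ real. The roots are real or come in conjugate pairs. Put $\hat t_j=\Re t_j+\ii|\Im t_j|$. Then
\begin{equation}
\exp(\Re\Lambda+\ii\Re\Psi)=|\det\m J|\prod_j(\hat t_j+\ii),\quad
\Re\Psi=\sum_j\arg(\hat t_j+\ii),\quad
\Re T=\sum_j|\Im t_j|.
\label{realparts}
\end{equation}
The non-real roots define a number of modulus at most one,
\begin{equation}
\xi=\prod_{\Im t_j>0}\frac{\bar t_j+\ii}{t_j+\ii},
\label{xidef}
\end{equation}
with $\xi=1$ if there are none. All the eigenvalues of $\m K$ equal 1, and so $f(-\ii)=(\e^{\ii\alpha}-r)^N$. Hence
\begin{equation}
\xi\,\exp(\Re\Lambda+\ii\Re\Psi)=|\det\m J|\prod_j(t_j+\ii)=(-1)^{n_-}(r-\e^{\ii\alpha})^N.
\label{xiid}
\end{equation}
This is the only point where the spectrum of $\m K$ plays an essential role.

If $t$ is a non-real root, a unit null vector $\m y$ of the pencil obeys $\m y^\dagger\m J\m y=0$ and $\m y^\dagger\m E\m y=r$. Thus $\m y^\dagger\m K\m y=r\,\e^{\ii\alpha}$. Non-real roots can therefore occur only for
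\begin{equation}
\rho_0\le r\le\rho_1,\qquad|\alpha|\le\alpha_1,
\label{support}
\end{equation}
where $\rho_0>0$ and $\rho_1$ are constants, which we choose common to $\m K$ and $\m K^\star$.

Finally, the Poisson formula gives $\pi\Re\Lambda=\int\ln|f(t)|\,\dd t/(1+t^2)$, which is bounded above for bounded $r$. With~\eqref{xiid}, this yields, uniformly in $\alpha$,
\begin{equation}
0\le-\ln|\xi|\le{\rm const}+N\bigl|\ln|r-1|\bigr|\qquad(0\le r\le\rho_1).
\label{dom}
\end{equation}

\subsection{The comparison function}

For real $r$ and regular $\alpha$, set
\begin{equation}
g=\Re(\Lambda-\Lambda^\star),\qquad\psi=\Re(\Psi-\Psi^\star),\qquad\chi=\Re(T-T^\star).
\end{equation}
The right-hand side of~\eqref{xiid} is the same for both matrices, so that
\begin{equation}
\xi^\star=\xi\,\e^{g+\ii\psi}.
\label{xirel}
\end{equation}
The functions $g$ and $\chi$ vanish outside the region~\eqref{support}. The function $\psi$ is bounded. It vanishes for $r>\rho_1$, where it is a continuous multiple of $2\pi$ tending to zero at infinity.

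The comparison function is
\begin{equation}
u(r,\alpha)=\int_r^\infty g(\rho,\alpha)\,\frac{\rho-r}{\rho^2}\,\dd\rho\qquad(r\ge0).
\label{udef}
\end{equation}
We show in appendix~\ref{aflow} that $u$ is twice continuously differentiable for $r>0$ and regular $\alpha$. With subscripts denoting derivatives,
\begin{equation}
\begin{gathered}
u_\alpha=-r\int_r^\infty\psi\,\frac{\dd\rho}{\rho^2},\\
r^2u_{rr}=g,\qquad ru_{r\alpha}=u_\alpha+\psi,\qquad u_{\alpha\alpha}=\chi-g-ru_r.
\end{gathered}
\label{derivs}
\end{equation}

The behaviour of $u$ at $r=0$ carries the information we need. The difference $\Lambda-\Lambda^\star$ is analytic in the upper half-plane and continuous on its closure. It vanishes at infinity by~\eqref{linf}, and its real part on the axis is $g$. Therefore
\begin{equation}
\Lambda-\Lambda^\star=\frac\ii\pi\int\frac{g(\rho,\alpha)}{r-\rho}\,\dd\rho
=-\frac\ii\pi\,u(0,\alpha)+\frac{\ii r}{\pi}\,u_r(0,\alpha)+O(r^2).
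\label{cauchy}
\end{equation}
On the other hand, for small $r$ the roots of~\eqref{fdef} are simple and read $t_j=-\cot\delta_j+ra_j/\sin\delta_j+O(r^2)$. Hence $\epsilon_j$ is the sign of $\sin\delta_j$. The value of $\Lambda$ at $r=0$ thus depends only on the angles, and its derivative there is $-\sum_ja_j(\cos\delta_j+\ii|\sin\delta_j|)$. Comparing with~\eqref{cauchy}, we obtain
\begin{equation}
u(0,\alpha)=0,\qquad u_r(0,\alpha)=-\pi\Sigma(\alpha),\qquad
\Sigma(\alpha)=\sum_j(a_j-a_j^\star)\,|\sin(\alpha_j-\alpha)|.
\label{origin}
\end{equation}

\subsection{Crossing the directions $\alpha_j$}
\label{crossing}

Set $r_j=1/a_j$ and $r_j^\star=1/a_j^\star$. At $\alpha=\alpha_j$, the coefficient of $t^N$ in~\eqref{fdef} vanishes, and that of $t^{N-1}$ is $(1-ra_j)\prod_{l\ne j}\sin\delta_l$. For $r\ne r_j$, exactly one root therefore diverges as $\alpha\to\alpha_j$. This root is real, and behaves as
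\begin{equation}
t\approx\frac{ra_j-1}{\sin(\alpha_j-\alpha)}.
\end{equation}
By~\eqref{realparts} and~\eqref{xidef}, the functions $\Re\Lambda$, $\Re T$ and $\xi$ are continuous across $\alpha_j$. As $\alpha$ increases through $\alpha_j$, the function $\Re\Psi$ jumps by $\pi$ if $r>r_j$, and by $-\pi$ if $r<r_j$. This has three consequences.

First, $g$ extends to $\alpha=\alpha_j$ except for two values of $r$. By~\eqref{dom} and dominated convergence, $u$ is continuous for all $r\ge0$ and all $\alpha$. It is continuously differentiable in $r$ along every ray. It vanishes for $r=0$, for $r\ge\rho_1$ and for $|\alpha|\ge\alpha_1$.

Second, for $r>\max(r_j,r_j^\star)$, the functions $g$, $\psi$ and $\chi$ are continuous across $\alpha_j$. There $u$ is twice continuously differentiable, and~\eqref{xirel} and~\eqref{derivs} still hold.

Third, for $r_j^\star<r<r_j$, the jump of $\psi$ is $-2\pi$. The first formula of~\eqref{derivs} then gives a convex corner:
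\begin{equation}
u_\alpha(r,\alpha_j+0)-u_\alpha(r,\alpha_j-0)=2\pi\left(1-\frac r{r_j}\right)>0.
\label{corner}
\end{equation}

\subsection{A local inequality}

The optimal process is singled out by two properties of its pencil, which are established in appendix~\ref{aroots} for $r>0$:
\begin{itemize}
\item[(i)] $f^\star$ has at most one pair of non-real roots;
\item[(ii)] $f^\star$ has only real roots for $\alpha=\alpha_j$, $1<j<N$ and $r<r_j^\star$.
\end{itemize}

Define $\F(\xi)=|1-\xi|^2/(1-|\xi|^2)$ for $|\xi|<1$, and $\F(1)=0$. This is the function which enters Julia's lemma. It obeys
\begin{equation}
\F(\xi_1\xi_2)\le\F(\xi_1)+\F(\xi_2).
\label{subadd}
\end{equation}
To see this, apply the inequality $|x+y|^2/(A+B)\le|x|^2/A+|y|^2/B$ to
\[
1-\xi_1\xi_2=(1-\xi_1)+\xi_1(1-\xi_2),\qquad
1-|\xi_1\xi_2|^2=(1-|\xi_1|^2)+|\xi_1|^2(1-|\xi_2|^2).
\]
The cases where $\xi_1=0$ or a factor equals 1 are immediate.

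For a single factor of~\eqref{xidef}, $\F$ equals $\Im t_j$. Property~(i) and~\eqref{subadd} therefore give
\begin{equation}
\Re T\ge2\F(\xi),\qquad\Re T^\star=2\F(\xi^\star).
\end{equation}
If $g<0$, we apply~\eqref{subadd} once more, to~\eqref{xirel}, and obtain
\begin{equation}
-\chi\le2\F(\e^{g+\ii\psi})=2\tanh\frac{|g|}2+\frac{2(1-\cos\psi)}{\sinh|g|}\le|g|+\frac{\psi^2}{|g|}.
\label{local}
\end{equation}
If $g=\psi=0$, then $\xi^\star=\xi$, and so $\chi\ge0$. These statements hold at regular points, and also for $\alpha=\alpha_j$ and $r>\max(r_j,r_j^\star)$.

\subsection{The maximum principle}

We now prove that $u\le0$. Suppose that $u$ is positive somewhere, and set
\begin{equation}
v=u-\varepsilon r\,G(\alpha),\qquad G(\alpha)=\cos\alpha-\tfrac12\cos\alpha_1,
\end{equation}
on the domain $r\ge0$, $|\alpha|\le\alpha_1$, where $G>0$. For small $\varepsilon>0$, the function $v$ has a positive maximum. It is reached at a point $(r,\alpha)$ with $r>0$ and $|\alpha|<\alpha_1$, and there $u_r=\varepsilon G$. We choose $\varepsilon$ different from the $N$ numbers $u_r(r_j,\alpha_j)/G(\alpha_j)$. The maximum is then none of the points $(r_j,\alpha_j)$. Three cases remain.

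Suppose first that $\alpha=\alpha_j$ and $r\le r_j^\star$. By property~(ii), $\xi^\star=1$ on this part of the ray, so that $g=-\ln|\xi|\ge0$. Hence $v$ is convex on $[0,r]$, with zero slope at $r$. This implies $v(0,\alpha_j)\ge v(r,\alpha_j)>0$, contradicting~\eqref{origin}.

Suppose next that $\alpha=\alpha_j$ and $r_j^\star<r<r_j$. The convex corner~\eqref{corner} rules out a maximum.

In the last case, $v$ is twice continuously differentiable near the maximum. Using~\eqref{derivs}, $v_r=v_\alpha=0$ and $G+G''=-\frac12\cos\alpha_1$, we find
\begin{equation}
\begin{pmatrix}r^2v_{rr}&rv_{r\alpha}\\rv_{r\alpha}&v_{\alpha\alpha}\end{pmatrix}
=\begin{pmatrix}g&\psi\\\psi&\chi-g+\kappa\end{pmatrix},\qquad
\kappa=\tfrac12\varepsilon r\cos\alpha_1>0.
\end{equation}
This matrix must be negative semi-definite. If $g<0$, this requires $-\chi\ge|g|+\psi^2/|g|+\kappa$, which contradicts~\eqref{local}. If $g=0$, it requires $\psi=0$ and $\chi\le-\kappa$, whereas $\chi\ge0$ in that case.

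We have thus shown that $u\le0$. By~\eqref{origin}, $\Sigma(\alpha)\ge0$. Moreover $\Sigma$ vanishes for $\alpha_1<|\alpha|<\pi/2$, as $u$ does, and it obeys
\begin{equation}
\Sigma''+\Sigma=2\sum_j(a_j-a_j^\star)\,\delta(\alpha-\alpha_j).
\end{equation}
Multiply this equation by $\sec\alpha$ and integrate by parts, using $\sec''\alpha+\sec\alpha=2\sec^3\alpha$. With~\eqref{phia} and $\tr\m B=\tr\m B^\star=N$, we obtain
\begin{equation}
\Phi-\Omega=\sum_j\frac{a_j-a_j^\star}{\cos\alpha_j}
=\int_{-\alpha_1}^{\alpha_1}\frac{\Sigma(\alpha)}{\cos^3\alpha}\,\dd\alpha\ge0.
\end{equation}
Together with section~\ref{reduction}, this completes the proof of~\eqref{result}.

\section{Consequences}
\label{conseq}

By~\eqref{result}, the least dissipation compatible with any condition on the spectrum of $\m X$ can be sought among processes whose matrix $\m\Theta$ is circulant. Conversely, any positive sequence with $\tau_m=\tau_{N-m}$ and $\sum_m\tau_m=N$ defines a symmetric circulant matrix $\m\Theta$ with unit diagonal. The lower triangular matrix $\m K$ with symmetric part $\m\Theta$ then defines a process with $\gamma=1$ and $\Phi=\sum_m1/\tau_m-N$. It obeys~\eqref{key}, with
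\begin{equation}
P(\zeta)=\frac{1-\zeta^N}{N}\sum_m\tau_m\,\frac{1+\zeta\,\e^{-\ii q_m}}{1-\zeta\,\e^{-\ii q_m}},
\label{interp}
\end{equation}
as both sides have degree $N$ and agree at $\zeta=0$ and at the $N$th roots of unity.

\subsection{The asymmetry index}

The asymmetry index fixes the sector of analyticity of the Ornstein-Uhlenbeck semigroup~\cite{CFMP}, which is in general not determined by the spectrum of $\m B$~\cite{PS}. Fix $h>0$ and set
\begin{equation}
\theta=\frac{\pi+2\arctan h}{N},\qquad
w_m=\frac{c-\cos q_m}{\cos\theta-\cos q_m}\qquad(\cos\theta\le c\le1).
\end{equation}
We claim that the least value of $\Phi/\gamma$ among $N$-dimensional processes with $\w H_{\max}=h$ is
\begin{equation}
\Omega_N(h)=\max_c\,\frac1N\left(\sum_{m=0}^{N-1}\sqrt{w_m}\right)^2-N.
\label{omegah}
\end{equation}

Consider a process with $\w H_{\max}\ge h$, and the optimal process with the same angles. The function $\sigma(y)=\sum_m\tau_m/(\cos y-\cos q_m)$ is strictly increasing on $(0,2\pi/N)$. Pairing $m$ with $N-m$ in~\eqref{interp} shows that $\sigma(y)=0$ if and only if $P(\e^{\ii y})=0$. Thus $\sigma(\theta_1)=0$. As $\theta\le\theta_1$, we have
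\begin{equation}
\sum_m\tau_mw_m=N+(c-\cos\theta)\,\sigma(\theta)\le N.
\label{constraint}
\end{equation}
The Cauchy-Schwarz inequality and~\eqref{omegatau} give $(\sum_m\sqrt{w_m})^2\le N(\Omega+N)$. Hence $\Phi/\gamma\ge\Omega_N(h)$.

The slope of $\sum_m\sqrt{w_m}$ is $Nh/(2\sin\theta)>0$ at $c=\cos\theta$, and $-\infty$ at $c=1$. The maximum in~\eqref{omegah} is therefore interior. The stationarity condition says that $\sigma(\theta)=0$ for the sequence $\tau_m\propto w_m^{-1/2}$. The corresponding process has $\Phi=\Omega_N(h)$, and $h$ is an eigenvalue of its matrix $\m H$. It is the largest one, since otherwise~\eqref{constraint} would be strict and would give $\Phi>\Omega_N(h)$. This proves the claim.

For fixed $N\ge3$ and large $h$, the terms $m=1$ and $m=N-1$ dominate, and
\begin{equation}
\Omega_N(h)\approx2h\tan\frac\pi N.
\end{equation}

Appending an independent variable shows that $\Omega_N(h)$ is non-increasing in $N$. To take the limit, write $\theta=2\pi x/N$ and $c=\cos(2\pi y/N)$, with $x=\frac12+\frac1\pi\arctan h$. For $1\le|m|\le N/2$ we have $w_m-1=O(m^{-2})$, uniformly in $N$ and $y$. The optimal bound valid for all system sizes is therefore
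\begin{equation}
\frac\Phi\gamma\ge\Omega_\infty(h)=2\max_{0\le y\le x}\sum_{m=-\infty}^\infty
\left(\sqrt{\frac{m^2-y^2}{m^2-x^2}}-1\right).
\end{equation}
For large $h$, the terms $m=\pm1$ give $\Omega_\infty(h)=\sqrt{8\pi h}+O(1)$. The largest asymmetry index allowed by a large dissipation is thus
\begin{equation}
\w H_{\max}\approx\frac1{8\pi}\left(\frac\Phi\gamma\right)^2,
\end{equation}
to be compared with $(\Phi/2\gamma)^{1/2}$ for $N=2$.

\subsection{The determinant of the FDR matrix}

Setting $w=1$ in~\eqref{detw} gives $\det\m X=\prod_j\cos\alpha_j=\prod_m\tau_m$, where the $\tau_m$ belong to the optimal process with the same angles. Therefore
\begin{equation}
-\ln\det\m X=\sum_m(\tau_m-1-\ln\tau_m),\qquad\Omega=\sum_m\frac{(\tau_m-1)^2}{\tau_m}.
\end{equation}
The ratio of the two summands is $\int_0^1y\tau\,\dd y/(1-y+y\tau)$, an increasing function of $\tau$. Write $\Phi/\gamma=4\sinh^2(s/2)$ with $s\ge0$. Then~\eqref{result} implies $\tau_m\le\e^s$ for all $m$, and so
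\begin{equation}
-\ln\det\m X\le\e^s-1-s\le\frac\Phi\gamma.
\label{detbound}
\end{equation}
The first inequality is optimal for every $s$. It is saturated as $N\to\infty$ by taking $\tau_0=\e^s$ and all the other $\tau_m$ equal.

Since $\det\m X=\det(\m D\m S^{-1})/\det\m B$, this also limits the acceleration mechanism discussed at the end of~\cite{GL}. Compared with the reversible process having the same $\m D$ and $\m S$, the product of all relaxation rates is enhanced by a factor at most $\e^{\Phi/\gamma}$. Finally, the inequality of arithmetic and geometric means gives $X_{\rm typ}\ge\exp(-2\Phi/(N\gamma))$.

\subsection{Thermodynamic limit}

Let $\alpha_j=\alpha((j-\frac12)/N)$, where the profile $\alpha(x)$ is non-increasing and Lipschitz on $[0,1]$, with $\alpha(1-x)=-\alpha(x)$ and $\alpha(0)<\pi/2$. Each factor of the product in~\eqref{omega} is at most $1+O(1/N)$, because $\sin y/y$ decreases on $(0,\pi)$. The weights $a_j^\star$ are thus uniformly bounded. For $j/N\to x\in(0,1)$, expanding the logarithm of each factor to first order gives a Riemann sum, with a total error of order $1/N$. By dominated convergence, the least entropy production per degree of freedom, in units of $\gamma$, is
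\begin{equation}
\lim_{N\to\infty}\frac\Omega N=\int_0^1\dd x\,\sin\alpha(x)\tan\alpha(x)\,
\exp\left(\int_0^1\bigl(\alpha(x)-\alpha(y)\bigr)\cot\pi(y-x)\,\dd y\right).
\label{thermo}
\end{equation}
The exponent is the harmonic conjugate of the ordered profile. The same monotone ordering underlies a solution of the conformal Skorokhod embedding problem~\cite{BM}.

For uniformly distributed angles, $\alpha(x)=\alpha_0(1-2x)$, the exponential equals $(2\sin\pi x)^{2\alpha_0/\pi}$. As $\alpha_0\to\pi/2$, the limit~\eqref{thermo} tends to 1. This is the entropy production per spin found in~\cite{GL} for the critical, totally asymmetric Gaussian spin chain, whose gap with open boundaries is 1.

\section{Discussion}
\label{discussion}

The inequality~\eqref{result} extends to every $N$ the two-variable relation of~\cite{GL} between entropy production and fluctuation-dissipation ratios. It is the only constraint linking $\Phi$, $\gamma$ and the spectrum of $\m X$ for an irreversible process. The gap and the FDR matrix are both obtained from correlation and response functions, so~\eqref{omega} is the best estimate of dissipation that these spectral data allow.

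The optimal process does not oscillate. Its friction matrix has a single real eigenvalue, so that the oscillatory part of the entropy production defined in~\cite{NKI} vanishes. Each variable drives only the following ones. Processes with cyclic symmetry, which obey $\Phi\ge\gamma\tr\m H^2$, can be far more costly: the least cost of a large asymmetry index $h$ scales as $h^2$ for them, as $h$ at any fixed $N\ge3$, and as $\sqrt h$ when $N$ is unrestricted.

Some questions are left open. We have not classified the processes which saturate~\eqref{result}. The least dissipation at fixed $X_{\rm typ}$ is reduced to minimising the explicit function~\eqref{omega}, but we have not found this minimum in closed form. Degenerate diffusion matrices are not covered.

\appendix

\section{Derivation of the expressions~(\ref{derivs})}
\label{aflow}

Let $\Im r>0$ and let $\alpha$ be regular. We have $\m E_\alpha=\m J$ and $\m J_\alpha=-\m E$. The $\alpha$-derivative of the pencil is therefore
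\begin{equation}
\m J-t\m E=(1+t^2)\m J-t(\m E+t\m J-r\m 1)-rt\,\m 1.
\end{equation}
Jacobi's formula for the derivative of a determinant gives $f_\alpha=(1+t^2)f_t-Ntf+rtf_r$. A simple root thus obeys the Burgers-type equation
\begin{equation}
t_\alpha=-(1+t^2)+r\,t\,t_r.
\end{equation}
For $\ell=\ln(t+\ii\epsilon)$, this reads
\begin{equation}
\ell_\alpha=rt_r-t+\ii\epsilon-\ii\epsilon\,r\ell_r.
\label{ell}
\end{equation}
Since $\sum_jt_j=\tr\m J^{-1}(r\m 1-\m E)$, we also have
\begin{equation}
(r\partial_r-1)\sum_jt_j=\tr(\m J^{-1}\m E)=-\partial_\alpha\ln|\det\m J|.
\end{equation}
Summing~\eqref{ell} over the roots, first with weights 1 and then with weights $-\ii\epsilon_j$, we obtain
\begin{equation}
\Lambda_\alpha=\ii(N-2n_-)+r\Psi_r,\qquad
\Psi_\alpha=rT_r-T+N-r\Lambda_r.
\end{equation}
The roots are simple for small $r$, so these identities hold for all $\Im r>0$ by analyticity. The functions involved are continuous up to the real axis, so the identities hold there in the sense of distributions. Subtracting those for $\m K^\star$ and taking real parts, we get
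\begin{equation}
g_\alpha=r\psi_r,\qquad\psi_\alpha=r\chi_r-\chi-rg_r.
\label{flow}
\end{equation}

The definition~\eqref{udef} gives $u_r=-\int_r^\infty g\,\dd\rho/\rho^2$, and so $r^2u_{rr}=g$. The functions $g$, $\psi$ and $\chi$ vanish for large $r$. Integrating by parts and using~\eqref{flow}, we find
\begin{align}
u_\alpha&=\int_r^\infty\psi_\rho\left(1-\frac r\rho\right)\dd\rho=-r\int_r^\infty\psi\,\frac{\dd\rho}{\rho^2},\\
u_{\alpha\alpha}&=-r\int_r^\infty\left(\partial_\rho\frac\chi\rho-\frac{g_\rho}\rho\right)\dd\rho=\chi-g-ru_r.
\end{align}
The first line also gives $ru_{r\alpha}=u_\alpha+\psi$. All these distributional derivatives are continuous functions, so they are ordinary derivatives.

\section{Derivation of properties (i) and (ii)}
\label{aroots}

For real $\beta$ and $t=\tan(\beta-\alpha)$, we have
\begin{equation}
\cos(\beta-\alpha)\,(\m E+t\m J-r\m 1)
=\tfrac12\bigl(\e^{-\ii\beta}\m K+\e^{\ii\beta}\m K^T\bigr)-r\cos(\beta-\alpha)\,\m 1.
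\end{equation}
Take $\m K=\m K^\star$. By~\eqref{key} and~\eqref{mdef}, the eigenvalues of the right-hand side are $\pm\Delta(\theta)/2$, where
\begin{equation}
\Delta(\theta)=M(\theta)-2r\cos\left(\frac{N\theta}2-\alpha\right),
\end{equation}
and $\theta$ runs over the $N$ solutions in $[0,2\pi)$ of $N\theta/2=\beta$ mod $\pi$. A kernel of dimension $d$ yields a root of multiplicity at least $d$. Hence, if $\Delta$ has $n$ distinct zeros in $[0,2\pi)$, then $f^\star$ has at least $n$ real roots. Roots are counted here with multiplicity, and a drop of degree counts as a root at infinity.

At the zeros of $M$ we have
\begin{equation}
\Delta(\theta_l)=2r\,(-1)^{l+1}\sin(\alpha_l-\alpha).
\label{signs}
\end{equation}
Let $\alpha$ be regular. Because the angles are ordered, $\sin(\alpha_l-\alpha)$ changes sign at most once as $l$ runs from 1 to $N$. So $\Delta$ changes sign in at least $N-2$ of the $N-1$ intervals $(\theta_l,\theta_{l+1})$. This proves~(i) for regular $\alpha$. It extends to $\alpha=\alpha_j$ and $r\ne r_j^\star$, since non-real roots persist under a small change of $\alpha$.

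Now let $\alpha=\alpha_j$ with $1<j<N$. Equation~\eqref{signs} gives a zero in each of the $N-3$ intervals which do not touch $\theta_j$. The function $(-1)^j\Delta$ is positive at $\theta_{j-1}$, zero at $\theta_j$ and negative at $\theta_{j+1}$. The sign of $M'(\theta_j)$ is $(-1)^j$, so that~\eqref{astar} gives
\begin{equation}
(-1)^j\Delta'(\theta_j)=|M'(\theta_j)|-Nr=N(r_j^\star-r).
\end{equation}
For $r<r_j^\star$ this slope is positive, and $\Delta$ has at least three zeros in $(\theta_{j-1},\theta_{j+1})$. All $N$ roots are then real or infinite, which proves~(ii).

\begin{thebibliography}{99}

\bibitem{CDK} Cugliandolo L F, Dean D S and Kurchan J 1997 {\it Phys. Rev. Lett.} {\bf 79} 2168

\bibitem{HS} Harada T and Sasa S 2005 {\it Phys. Rev. Lett.} {\bf 95} 130602

\bibitem{GL} Godr\`eche C and Luck J M 2019 Characterising the nonequilibrium stationary states of Ornstein-Uhlenbeck processes {\it J. Phys. A} {\bf 52} 035002 (arXiv:1807.00694)

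\bibitem{W} Weiss J B 2007 {\it Phys. Rev. E} {\bf 76} 061128

\bibitem{SIO} Sekizawa D, Ito S and Oizumi M 2024 {\it Phys. Rev. X} {\bf 14} 041003

\bibitem{FGNT} Fyodorov Y V, Gudowska-Nowak E, Nowak M A and Tarnowski W 2025 {\it Phys. Rev. Lett.} {\bf 134} 087102

\bibitem{NKI} Nagayama R, Kolchinsky A and Ito S 2026 Oscillatory-nonnormal decomposition of dissipation in Ornstein-Uhlenbeck processes, arXiv:2606.07263

\bibitem{HHS} Hwang C R, Hwang-Ma S Y and Sheu S J 1993 {\it Ann. Appl. Probab.} {\bf 3} 897

\bibitem{LNP} Leli\`evre T, Nier F and Pavliotis G A 2013 {\it J. Stat. Phys.} {\bf 152} 237

\bibitem{HoSt} Horn A and Steinberg R 1959 {\it Pacific J. Math.} {\bf 9} 541

\bibitem{Ba} Baernstein A 1974 {\it Acta Math.} {\bf 133} 139

\bibitem{KO1} Kenyon R and Okounkov A 2006 {\it Duke Math. J.} {\bf 131} 499

\bibitem{KO2} Kenyon R and Okounkov A 2007 {\it Acta Math.} {\bf 199} 263

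\bibitem{He} Hein\"avaara O 2023 Tracial joint spectral measures, arXiv:2310.03227

\bibitem{CFMP} Chill R, Fa\v{s}angov\'a E, Metafune G and Pallara D 2005 {\it J. London Math. Soc.} {\bf 71} 703

\bibitem{PS} Pravda-Starov K 2026 arXiv:2610.33683

\bibitem{BM} Boudabra M and Markowsky G 2020 {\it J. Math. Anal. Appl.} {\bf 491} 124351

\end{thebibliography}

\end{document}
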